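\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Preservation of Strong and Polynomial Stability\\ Under Sampling}
\author{Claude}
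\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-8ex}

\begin{abstract}
We study whether a finite rank state feedback that stabilizes a linear system on a Hilbert space strongly or polynomially still does so under fast sample-and-hold. Partial answers were known for Riesz-spectral systems. We treat general semigroups and obtain necessary and sufficient resolvent conditions. A strongly stable closed loop with generator $L$ tolerates fast sampling for all bounded finite rank control and feedback operators if and only if $\norm{R(i\om,L)}\lesssim 1+|\om|^{-1}$. A polynomially stable closed loop tolerates it for all such operators of smoothness $\beta$ and $\gamma$ if and only if $\norm{R(i\om,L)}=O(|\om|^{\beta+\gamma})$. The decay rates are then preserved without loss for initial states of smoothness up to $\beta+1$, and this range is optimal. An example shows that a polynomially stable loop with collocated feedback can be unstable for every small sampling period.
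\end{abstract}

\section{Introduction}

A state feedback $u=Fx$ for the system $\dot x=Ax+Bu$ is usually implemented by measuring the state at the times $n\tau$ and holding the input constant in between. The result is the \emph{sampled-data system}
\begin{equation}\label{eq:sd}
\dot x(t)=Ax(t)+BFx(n\tau),\qquad n\tau\le t<(n+1)\tau,\qquad x(0)=x_0 .
\end{equation}
Here $A$ generates a strongly continuous semigroup on a complex Hilbert space $X$, and $B\in\Lin(\C^p,X)$ and $F\in\Lin(X,\C^p)$. We write $\Phi_\tau(t)x_0$ for the mild solution of~\eqref{eq:sd}, and $T(t)$ for the semigroup generated by the closed-loop operator
\[
L=A+BF .
\]
Logemann, Rebarber and Townley~\cite{LRT03} proved that if $T(t)$ is exponentially stable, then so is~\eqref{eq:sd} for all small $\tau$. Many systems, however, can only be made \emph{strongly stable}, which means that $T(t)x\to0$ for every $x\in X$. There is then no margin of stability that could absorb the sampling error.

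Wakaiki asked whether strong stability survives fast sampling~\cite{Wak21}, and whether polynomial stability and its decay rate do~\cite{Wak23}. These two papers contain the best answers known to us. They give sufficient conditions when the input is scalar and $A$ is a Riesz-spectral operator without imaginary eigenvalues. The eigenvalues approach the imaginary axis at the origin in~\cite{Wak21} and at infinity in~\cite{Wak23}. The proofs depend on eigenvector expansions, and the decay estimates in~\cite{Wak23} do not go beyond the order $t^{-1/2}$.

In this paper we answer both questions for general semigroups. Since $A=L-BF$, the system is determined by the triple $(L,B,F)$. We call the triple \emph{robust under sampling} if there is $\tau_0>0$ such that
\[
\lim_{t\to\infty}\norm{\Phi_\tau(t)x_0}=0\qquad\text{for all }x_0\in X\text{ and }0<\tau<\tau_0 .
\]
For a given regularity of $B$ and $F$ we determine exactly which closed-loop operators $L$ guarantee this property. Nothing further is assumed about the plant $A$. The simplest instance is the one in which $B$ and $F$ have no regularity at all.

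\begin{theorem}\label{thm:intro}
Let $L$ generate a strongly stable semigroup on $X$. Then $(L,B,F)$ is robust under sampling for all $p$, $B\in\Lin(\C^p,X)$ and $F\in\Lin(X,\C^p)$ if and only if
\[
\sigma(L)\cap i\R\subset\{0\}\qquad\text{and}\qquad \sup_{\om\ne0}\,\min\{1,|\om|\}\,\norm{R(i\om,L)}<\infty .
\]
\end{theorem}

Section~\ref{sec:main} contains a version of Theorem~\ref{thm:intro} for finitely many spectral points on $i\R$, and a version for polynomially stable semigroups. In the latter we also show that~\eqref{eq:sd} is polynomially stable with the same exponent as $T(t)$.

Our approach comes from the perturbation theory of Paunonen~\cite{Pau14}, which has a discrete time counterpart in~\cite{Pau15}. There the two factors of a perturbation are measured in fractional graph norms, and the perturbed resolvent is written out with the Sherman--Morrison--Woodbury formula. The moment inequality then divides the growth of the resolvent between the two factors, so that the integral criterion of Gomilko~\cite{Gom99} and Shi and Feng~\cite{SF00} applies. Related estimates, and smoothness conditions of this type, appear in~\cite{Wak21,Wak23}. We use the idea with the sampling error in the role of the perturbation, after the lifting of~\cite{BP92,Yam94}. The results of~\cite{Pau14,Pau15} do not apply directly, since sampling folds all high frequencies onto the unit circle and the estimates must be uniform in $\tau$. We control this folding by a weighted form of the Fourier series argument behind the Gearhart--Pr\"uss Theorem~\cite{Pru84}. Necessity is proved by a category argument, one half of which exploits the classical phenomenon of pathological sampling~\cite{KHN63}.

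The results are collected in Section~\ref{sec:main}. Sections~\ref{sec:spec} and~\ref{sec:stab} establish the general sufficient condition. Section~\ref{sec:nec} contains the converse and the two characterizations, and Section~\ref{sec:pol} the decay rates. Two examples in Section~\ref{sec:ex} show the limits of the theory, and Section~\ref{sec:concl} lists what is left open. First we give an application of Theorem~\ref{thm:intro} to a plant that has no eigenvectors.

\begin{example}
Let $X=L^2(\R)$ and $Ax=x''$ with $\Dom(A)=H^2(\R)$. Take any $B\in\Lin(\C^p,X)$ and $F=-B^*$. Then $L$ is self-adjoint, nonpositive and injective. Hence $T(t)$ is strongly stable and $\norm{R(i\om,L)}\le|\om|^{-1}$, so the sampled heat equation is strongly stable for all small $\tau$. The same conclusion holds whenever the closed loop is a strongly stable bounded analytic semigroup.
\end{example}

We write $\Dom(\cdot)$ and $\ran(\cdot)$ for domains and ranges, $\norm{\cdot}_2$ for the Hilbert--Schmidt norm, and $\C_+$ for the open right half-plane. We abbreviate $R_\la=R(\la,L)=(\la-L)^{-1}$. Inner products are linear in the first argument. The symbol $\lesssim$ denotes an inequality up to a constant that does not depend on $\la$ or on the vectors involved. In Sections~\ref{sec:spec}--\ref{sec:nec} the constant is also independent of $\tau$.

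\section{Main Results}\label{sec:main}

From now on $M=\sup_{t\ge0}\norm{T(t)}<\infty$. An operator $Q\in\Lin(X)$ is \emph{sectorial} if $(-\infty,0)\subset\rho(Q)$ and $\sup_{s>0}\norm{s(s+Q)^{-1}}<\infty$. Its powers $Q^s$, $s\ge0$, with $Q^0=I$, are bounded, commute with every bounded operator that commutes with $Q$, and satisfy $(Q^s)^*=(Q^*)^s$. For $0\le s_0\le s_1$ and $0\le\theta\le1$ we have the moment inequality~\cite[Prop.~6.6.4]{Haa06}
\begin{equation}\label{eq:moment}
\norm{Q^{(1-\theta)s_0+\theta s_1}x}\lesssim\norm{Q^{s_0}x}^{1-\theta}\norm{Q^{s_1}x}^{\theta},\qquad x\in X.
\end{equation}
We call $W$ a \emph{weight} for $(B,F)$ if
\begin{equation}\label{eq:weight}
B=Q^\beta B_0,\qquad F=F_0Q^\gamma,\qquad W=Q^{\beta+\gamma}
\end{equation}
for some $\beta,\gamma\ge0$, some $B_0\in\Lin(\C^p,X)$ and $F_0\in\Lin(X,\C^p)$, and some sectorial $Q\in\Lin(X)$ commuting with all $T(t)$.

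\begin{assumption}\label{ass}
At least one of the following holds.
\begin{itemize}
\item[\textup{1.}] There is a weight $W$ for $(B,F)$ such that $\sup_{\la\in\C_+}\norm{R_\la W}<\infty$.
\item[\textup{2.}] There are $r\ge1$ and finitely many weights $W_j$ for $(B,F)$ such that
\[
\sup_{\la\in\C_+,\,|\la|\ge r}\norm{R_\la}<\infty,\qquad
\sup_{\la\in\C_+,\,|\la|<r}|\la|\min_j\norm{R_\la W_j}<\infty .
\]
\end{itemize}
\end{assumption}

No smallness is required of $B$ or $F$. The factor $|\la|$ in the second alternative reflects the fact that sample-and-hold reproduces constant signals exactly. Our first two results are a sufficient condition and a converse.

\begin{theorem}\label{thm:suff}
If Assumption~\textup{\ref{ass}} holds, then
\[
\lim_{\tau\to0}\,\sup_{t\ge0}\,\norm{\Phi_\tau(t)-T(t)}=0 .
\]
If in addition $T(t)$ is strongly stable, then $(L,B,F)$ is robust under sampling.
\end{theorem}

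\begin{theorem}\label{thm:nec}
Let $T(t)$ be strongly stable, let $V_1,V_2\in\Lin(X)$ commute with all $T(t)$, and suppose that $W=V_2V_1$ satisfies
\[
\sup_{\la\in\C_+}\min\{1,|\la|\}\,\norm{R_\la W}=\infty .
\]
Then there are $b,f\in X$ such that for $p=1$, $B=V_1b$, $F=\ip{V_2\,\cdot}{f}$ and $A=L-BF$ the system~\eqref{eq:sd} has exponentially growing solutions for arbitrarily small values of $\tau$.
\end{theorem}

Together they yield the following characterization. Theorem~\ref{thm:intro} is its special case $N=0$, $\beta_0=\gamma_0=0$.

\begin{theorem}\label{thm:finite}
Let $T(t)$ be strongly stable. Let $\om_0=0,\om_1,\dots,\om_N$ be distinct real numbers and let $\beta_k,\gamma_k\ge0$. Put $\alpha_0=\beta_0+\gamma_0+1$, and for $k\ge1$ put $\alpha_k=\beta_k+\gamma_k$ and assume $\alpha_k\ge1$. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] The triple $(L,B,F)$ is robust under sampling whenever, for $0\le k\le N$,
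\[
\ran(B)\subset\ran((i\om_k-L)^{\beta_k}),\qquad \ran(F^*)\subset\ran((-i\om_k-L^*)^{\gamma_k}).
\]
\item[\textup{(b)}] For all real $\om\notin\{\om_0,\dots,\om_N\}$ we have $i\om\in\rho(L)$ and
\[
\norm{R(i\om,L)}\lesssim1+\sum_{k=0}^N|\om-\om_k|^{-\alpha_k}.
\]
\end{itemize}
\end{theorem}

The remaining results concern generators without imaginary spectrum. The bounded semigroup $T(t)$ is \emph{polynomially stable with exponent $\alpha>0$} if $i\R\subset\rho(L)$ and $\norm{T(t)L^{-1}}=O(t^{-1/\alpha})$. When $i\R\subset\rho(L)$, this decay is equivalent to each of the conditions
\begin{equation}\label{eq:BT}
\norm{R(i\om,L)}=O(|\om|^\alpha)\ \text{ as }|\om|\to\infty,\qquad\quad \sup_{\la\in\C_+}\norm{R_\la(-L)^{-\alpha}}<\infty
\end{equation}
by~\cite[Lem.~2.3, Thm.~2.4]{BT10}. It implies $\norm{T(t)(-L)^{-s}}=O(t^{-s/\alpha})$ for every $s\ge0$~\cite[Prop.~3.1]{BEPS06}. We consider operators satisfying
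\begin{equation}\label{eq:smooth}
\ran(B)\subset\Dom((-L)^\beta),\qquad\ran(F^*)\subset\Dom((-L^*)^\gamma).
\end{equation}
By Lemma~\ref{lem:domains} below, it makes no difference whether this smoothness is measured with $L$ or with $A$.

\begin{theorem}\label{thm:pol}
Let $i\R\subset\rho(L)$ and $\beta,\gamma\ge0$. Then $(L,B,F)$ is robust under sampling for all $B$ and $F$ satisfying~\eqref{eq:smooth} if and only if $\norm{R(i\om,L)}=O(|\om|^{\beta+\gamma})$ as $|\om|\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:decay}
Let $T(t)$ be polynomially stable with exponent $\alpha$, and let~\eqref{eq:smooth} hold with $\beta,\gamma\ge0$ and $\beta+\gamma\ge\alpha$. There is $\tau_0>0$ such that for every $0<\tau<\tau_0$ and $0\le\delta\le\beta+1$,
\[
\norm{\Phi_\tau(t)(-L)^{-\delta}}=O(t^{-\delta/\alpha}),\qquad t\to\infty .
\]
If $\delta<\beta+1$, then also $\norm{\Phi_\tau(t)x_0}=o(t^{-\delta/\alpha})$ for each $x_0\in\Dom((-L)^\delta)$.
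\end{theorem}

The value $\delta=1$ is always allowed, so the exponent of polynomial stability is preserved. The bound $\delta\le\beta+1$ is optimal by Example~\ref{ex:sat}.

\section{Spectrum of the Sampled-Data System}\label{sec:spec}

Here we locate the spectrum of $\Delta=\Phi_\tau(\tau)$. This operator governs the dynamics, because $\Phi_\tau(n\tau+t)=\Phi_\tau(t)\Delta^n$.

On $[0,\tau]$ the equation~\eqref{eq:sd} reads $\dot x=Lx+Bv$, where $v(t)=F(x_0-x(t))$ is the sampling error. Thus
\begin{equation}\label{eq:voc}
\Phi_\tau(t)x_0=T(t)x_0+\int_0^tT(t-s)Bv(s)\,ds,\qquad0\le t\le\tau .
\end{equation}
Let $\U=L^2((0,\tau),dt/\tau;\C^p)$, and define $\bB:\U\to X$, $\bC:X\to\U$ and $\bD:\U\to\U$ by
\begin{gather*}
\bB v=\frac1\tau\int_0^\tau T(\tau-s)Bv(s)\,ds,\qquad(\bC x)(t)=F(I-T(t))x,\\
(\bD v)(t)=-\int_0^tFT(t-s)Bv(s)\,ds .
\end{gather*}
Then $v=\bC x_0+\bD v$. The Volterra operator $\bD$ is quasinilpotent, and therefore
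\begin{equation}\label{eq:Delta}
\Delta=T(\tau)+\tau\bB(I-\bD)^{-1}\bC .
\end{equation}
For a factorization~\eqref{eq:weight} we have $\bB=Q^\beta\bB_0$ and $\bC=\bC_0Q^\gamma$, where $\bB_0$ and $\bC_0$ are built in the same way from $B_0$ and $F_0$. Set
\[
\eps=\eps(\tau)=\tau+\max_{\tilde F}\sup_{0\le t\le\tau}\norm{\tilde F(I-T(t))}_2,
\]
where $\tilde F$ runs through $F$ and the finitely many operators $F_0$ under consideration. Since $T(t)^*$ is strongly continuous, $\eps\to0$ as $\tau\to0$. Directly from the definitions,
\begin{equation}\label{eq:sizes}
\norm{\bB}_2+\norm{\bB_0}_2\lesssim1,\qquad\norm{\bC}_2+\norm{\bC_0}_2+\norm{\bD}\lesssim\eps .
\end{equation}

Every $z$ with $|z|>1$ equals $e^{\la\tau}$ for some $\la$ in $\Sigma_\tau=\{\la\in\C_+:|\im\la|\le\pi/\tau\}$. For $\la\in\Sigma_\tau$ put
\[
Z_\la=\tau R(e^{\la\tau},T(\tau)),\qquad K_\la=\bD+\bC Z_\la\bB .
\]
If $I-K_\la$ is invertible, the Sherman--Morrison--Woodbury formula applied to~\eqref{eq:Delta} shows that $e^{\la\tau}\in\rho(\Delta)$ and
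\begin{equation}\label{eq:SMW}
\tau R(e^{\la\tau},\Delta)=Z_\la+Y_\la,\qquad Y_\la=Z_\la\bB(I-K_\la)^{-1}\bC Z_\la .
\end{equation}
Under the first alternative of Assumption~\ref{ass} we set $r=1$.

\begin{theorem}\label{thm:spec}
If Assumption~\textup{\ref{ass}} holds, there is $\tau_0\in(0,1/r]$ such that $\norm{K_\la}\le1/2$ for all $0<\tau<\tau_0$ and $\la\in\Sigma_\tau$. In particular, $\sigma(\Delta)$ then lies in the closed unit disk.
\end{theorem}

The proof rests on a comparison of the discrete and the continuous resolvent.

\begin{lemma}\label{lem:alias}
For $0<\tau\le1$ and $\la\in\Sigma_\tau$ define $E_\la$ by $e^{\la\tau}Z_\la=R_\la+E_\la$. If $P\in\Lin(X)$ commutes with all $T(t)$, then
\[
\norm{E_\la P}\lesssim\norm{P}+\sup\{\norm{R_\mu P}:\mu\in\C_+,\ |\im\mu|\ge\pi/\tau\},
\]
with a constant depending only on $M$.
\end{lemma}

\begin{proof}
Put $\la_k=\la+2\pi ik/\tau$ and $\mu_k=\la_k+1$ for $k\in\Z$. For $x\in X$ we have
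\[
R_{\mu_k}x=\int_0^\tau e^{-2\pi ikt/\tau}\varphi(t)\,dt,\qquad\varphi(t)=\sum_{n\ge0}e^{-\mu_0(t+n\tau)}T(t+n\tau)x,
\]
and $\norm{\varphi(t)}\le M\norm x/(1-e^{-\tau})\le2M\norm x/\tau$. Parseval's identity, and the same argument for $T(t)^*$, give
\begin{equation}\label{eq:squares}
\sum_{k\in\Z}\norm{R_{\mu_k}x}^2\le4M^2\norm x^2,\qquad\sum_{k\in\Z}\norm{R_{\mu_k}^*y}^2\le4M^2\norm y^2 .
\end{equation}

Let $\norm x=\norm y=1$. Define $\psi(t)=(1-e^{-t}-te^{-t})e^{-\la t}\ip{T(t)Px}{y}$ for $t\ge0$, and $\psi(t)=0$ for $t<0$. This function is continuous and decays exponentially. By the resolvent identity its Fourier transform at $2\pi k/\tau$ equals
\[
c_k=\ip{(R_{\la_k}-R_{\mu_k}-R_{\mu_k}^2)Px}{y}=\ip{R_{\la_k}PR_{\mu_k}x}{R_{\mu_k}^*y}.
\]
Since $\norm{R_{\la_k}}\le M/\re\la$, the sequence $(c_k)$ is absolutely summable by~\eqref{eq:squares}. The continuous periodic function $\sum_{n\in\Z}\psi(t+n\tau)$ therefore agrees with its Fourier series at $t=0$, that is, $\tau\sum_n\psi(n\tau)=\sum_kc_k$. Using $e^{\la\tau}Z_\la=\tau\sum_{n\ge0}e^{-\la n\tau}T(n\tau)$ we rewrite this as
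\[
\ip{E_\la Px}{y}=\tau\sum_{n\ge0}(1+n\tau)e^{-\mu_0n\tau}\ip{T(n\tau)Px}{y}-\ip{(R_{\mu_0}+R_{\mu_0}^2)Px}{y}+\sum_{k\ne0}c_k .
\]
The first two terms are $\lesssim\norm P$ in modulus because $\re\mu_0\ge1$. By~\eqref{eq:squares} the third is at most $4M^2\sup_{k\ne0}\norm{R_{\la_k}P}$, and $|\im\la_k|\ge\pi/\tau$ for $k\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:spec}}]
Let $\tau\le1/r$ and $\la\in\Sigma_\tau$. It suffices to show that $\norm{\bC Z_\la\bB}\lesssim\eps$. Under the first alternative, Lemma~\ref{lem:alias} with $P=W$ gives
\begin{equation}\label{eq:ZW}
\norm{Z_\la W}\lesssim1,
\end{equation}
and the claim follows from $\bC Z_\la\bB=\bC_0Z_\la W\bB_0$ and~\eqref{eq:sizes}.

Under the second alternative, Lemma~\ref{lem:alias} with $P=I$ gives $\norm{E_\la}\lesssim1$. If $|\la|\ge r$, then $\norm{Z_\la}\lesssim1$ and the claim is clear. If $|\la|<r$, choose one of the given factorizations with $|\la|\norm{R_\la W}\lesssim1$. The identity
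\begin{equation}\label{eq:gain}
(I-T(t))R_\la=(I-\la R_\la)\int_0^tT(s)\,ds
\end{equation}
shows that $\norm{\bC R_\la x}\lesssim\tau\norm x+\tau|\la|\norm{R_\la Q^\gamma x}$. Since $\norm{\bC E_\la}\lesssim\eps$, we obtain
\begin{equation}\label{eq:CZ}
\norm{\bC Z_\la x}\lesssim\eps\bigl(|\la|\norm{R_\la Q^\gamma x}+\norm x\bigr).
\end{equation}
Taking $x=Q^\beta\bB_0v$ proves the claim.
\end{proof}

\section{Strong Stability Under Fast Sampling}\label{sec:stab}

To pass from the spectrum of $\Delta$ to its powers we estimate the term $Y_\la$ in~\eqref{eq:SMW}. The next lemma is an abstract form of the interpolation step in~\cite{Pau14}. It bounds a product of two resolvent terms by a sum of single ones.

\begin{lemma}\label{lem:product}
Let $Q\in\Lin(X)$ be sectorial and let $\beta,\gamma\ge0$. For all $Z\in\Lin(X)$ commuting with $Q$ and all $x,y\in X$,
\[
\norm{ZQ^\beta x}\norm{ZQ^\gamma y}\lesssim\norm{ZQ^{\beta+\gamma}}\bigl(\norm{Zx}\norm y+\norm x\norm{Zy}\bigr),
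\]
with a constant independent of $Z$.
\end{lemma}

\begin{proof}
Choose $\theta\in[0,1]$ with $\beta=\theta(\beta+\gamma)$. By~\eqref{eq:moment}, applied to $Zx$ and $Zy$, the left side is
\[
\lesssim\norm{ZQ^{\beta+\gamma}}\,(\norm{Zx}\norm y)^{1-\theta}(\norm x\norm{Zy})^\theta,
\]
and $s^{1-\theta}t^\theta\le s+t$ for $s,t\ge0$.
\end{proof}

\begin{lemma}\label{lem:Y}
Let Assumption~\textup{\ref{ass}} hold, let $0<\tau<\tau_0$ with $\tau_0$ from Theorem~\textup{\ref{thm:spec}}, and let $\chi$ be the indicator function of $\{|\la|<r\}$. There are Hilbert--Schmidt operators $H_1,H_2$ with values in $X$, independent of $\la$, such that $\norm{H_1}_2+\norm{H_2}_2\lesssim1$ and
\begin{align*}
\norm{Y_\la x}&\lesssim\eps\bigl(\norm{Z_\la x}+\norm{Z_\la H_1}_2+\chi(\la)\bigr),\\
\norm{Y_\la^*y}&\lesssim\eps\bigl(\norm{Z_\la^*y}+\norm{Z_\la^*H_2}_2+\chi(\la)\bigr)
\end{align*}
for all $\la\in\Sigma_\tau$ and all unit vectors $x,y\in X$.
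\end{lemma}

\begin{proof}
By Theorem~\ref{thm:spec},
\begin{equation}\label{eq:Ybasic}
\norm{Y_\la x}\le2\norm{Z_\la\bB}\norm{\bC Z_\la x},\qquad\norm{Y_\la^*y}\le2\norm{\bC Z_\la}\norm{\bB^*Z_\la^*y}.
\end{equation}

\textit{Case}~1: The first alternative holds. Lemma~\ref{lem:product} for $Q$ and for $Q^*$, together with~\eqref{eq:sizes} and~\eqref{eq:ZW}, gives
\begin{align*}
\norm{Y_\la x}&\lesssim\eps\norm{Z_\la Q^\beta\bB_0}\norm{Z_\la Q^\gamma x}\lesssim\eps\bigl(\norm{Z_\la\bB_0}+\norm{Z_\la x}\bigr),\\
\norm{Y_\la^*y}&\lesssim\norm{Z_\la^*(Q^*)^\gamma\bC_0^*}\norm{Z_\la^*(Q^*)^\beta y}\lesssim\norm{Z_\la^*\bC_0^*}+\eps\norm{Z_\la^*y}.
\end{align*}
We take $H_1=\bB_0$ and $H_2=\eps^{-1}\bC_0^*$.

\textit{Case}~2: The second alternative holds. For $|\la|\ge r$ we have $\norm{Z_\la}\lesssim1$, and the estimates follow from~\eqref{eq:Ybasic} and~\eqref{eq:sizes}. For $|\la|<r$ choose a factorization with $|\la|\norm{R_\la W}\lesssim1$. Besides~\eqref{eq:CZ}, the bound $\norm{E_\la}\lesssim1$ and~\eqref{eq:gain} give
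\begin{gather*}
\norm{Z_\la\bB}\lesssim\norm{R_\la Q^\beta B_0}+1,\qquad\norm{\bB^*Z_\la^*y}\lesssim\norm{R_\la^*(Q^*)^\beta y}+1,\\
\norm{\bC Z_\la}\lesssim\eps\bigl(|\la|\norm{R_\la^*(Q^*)^\gamma F_0^*}+1\bigr).
\end{gather*}
Insert these in~\eqref{eq:Ybasic}. Each product has one term containing two resolvents, and that term carries the factor $|\la|$. Applying Lemma~\ref{lem:product} to it with $Z=R_\la$ or $Z=R_\la^*$, we get
\[
\norm{Y_\la x}\lesssim\eps\bigl(\norm{R_\la x}+\norm{R_\la B_0}+1\bigr),\qquad\norm{Y_\la^*y}\lesssim\eps\bigl(\norm{R_\la^*y}+\norm{R_\la^*F_0^*}+1\bigr).
\]
As $R_\la=e^{\la\tau}Z_\la-E_\la$ and $|\la\tau|\le1$, we may replace $R_\la$ by $Z_\la$ here. Let $H_1$ be the row formed by the finitely many operators $B_0$, and $H_2$ the row formed by the operators $F_0^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:suff}}]
Let $0<\tau<\tau_0$. For $\xi>0$ write $a=e^{\xi\tau}$, and for a function $g$ on $\Sigma_\tau$ with values in a Hilbert space put
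\[
I_\xi(g)=\frac{a^2-1}{2\pi\tau}\int_{-\pi/\tau}^{\pi/\tau}\norm{g(\xi+i\eta)}^2\,d\eta .
\]
If $S\in\Lin(X)$ has spectral radius at most $1$, Parseval's identity gives
\begin{equation}\label{eq:Abel}
I_\xi\bigl(\tau R(e^{\la\tau},S)x\bigr)=(a^2-1)\sum_{n\ge0}a^{-2n-2}\norm{S^nx}^2,
\end{equation}
which is a weighted average of the numbers $\norm{S^nx}^2$. Summing over an orthonormal basis shows that the same formula holds for a Hilbert--Schmidt operator in place of $x$. Moreover, $I_\xi(\chi)\lesssim\xi$ for $\xi<r$, and $I_\xi(\chi)=0$ otherwise. Using~\eqref{eq:Abel} for $T(\tau)$ and $T(\tau)^*$, we deduce from Lemma~\ref{lem:Y} that for unit vectors $x,y$ and all $\xi>0$,
\begin{equation}\label{eq:Ibounds}
I_\xi(Z_\la x)+I_\xi(Z_\la^*y)\le2M^2,\qquad I_\xi(Y_\la x)+I_\xi(Y_\la^*y)\lesssim\eps^2 .
\end{equation}

Apply the formula $(n+1)S^n=\frac1{2\pi i}\int_{|z|=a}z^{n+1}R(z,S)^2\,dz$ to $\Delta$ and to $T(\tau)$, and subtract. By~\eqref{eq:SMW}, the Cauchy--Schwarz inequality and~\eqref{eq:Ibounds},
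\begin{align*}
&(n+1)\,|\ip{(\Delta^n-T(n\tau))x}{y}|\\
&\quad\le\frac{a^{n+2}}{2\pi\tau}\int_{-\pi/\tau}^{\pi/\tau}\bigl(\norm{Y_\la x}\norm{Z_\la^*y}+\norm{Z_\la x}\norm{Y_\la^*y}+\norm{Y_\la x}\norm{Y_\la^*y}\bigr)\,d\eta\lesssim\frac{a^{n+2}}{a^2-1}\,\eps .
\end{align*}
The choice $a^2=1+1/(n+1)$ yields $\sup_n\norm{\Delta^n-T(n\tau)}\lesssim\eps$. By~\eqref{eq:voc} and~\eqref{eq:sizes} we also have $\norm{\Phi_\tau(t)-T(t)}\lesssim\tau$ for $0\le t\le\tau$ and small $\tau$. Hence
\[
\sup_{t\ge0}\norm{\Phi_\tau(t)-T(t)}\lesssim\eps(\tau)
\]
for small $\tau$, which proves the first claim.

Now let $T(t)$ be strongly stable. We argue as in the resolvent criteria for stability in~\cite{Tom01}. By dominated convergence $\norm{T(n\tau)H_1}_2\to0$. So~\eqref{eq:Abel} and Lemma~\ref{lem:Y} show that $I_\xi(Z_\la x+Y_\la x)\to0$ as $\xi\to0$. By~\eqref{eq:SMW} and~\eqref{eq:Abel} this forces $\inf_n\norm{\Delta^nx}=0$. Since $\Delta$ is power bounded, $\Delta^nx\to0$, and therefore $\Phi_\tau(t)x\to0$.
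\end{proof}

\section{Necessity of the Resolvent Conditions}\label{sec:nec}

We first prove Theorem~\ref{thm:nec} and then derive Theorems~\ref{thm:finite} and~\ref{thm:pol}. We will use that $\norm{R_{\xi+i\eta}}\le M/\xi$ for $\xi>0$. Consequently, if $0\le\xi'\le\xi$ and $\xi'+i\eta\in\rho(L)$, then
\begin{equation}\label{eq:mono}
R_{\xi+i\eta}=R_{\xi'+i\eta}\bigl(I-(\xi-\xi')R_{\xi+i\eta}\bigr),\qquad\norm{I-(\xi-\xi')R_{\xi+i\eta}}\le1+M .
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:nec}}]
For a vector $f$, to be chosen below, put $F=\ip{V_2\,\cdot}{f}$ and $u_\la=(R_\la W)^*f$. When $u_\la\ne0$, let $\hat u_\la=u_\la/\norm{u_\la}$. For $B=V_1b$ and $x\in\Dom(L)$ we have
\begin{equation}\label{eq:u}
FR_\la B=\ip{b}{u_\la},\qquad\ip{(\la-L)x}{\hat u_\la}=\frac{\ip{Wx}{f}}{\norm{u_\la}} .
\end{equation}
Let $G_m$ be the set of those $b\in X$ for which $\Delta$ has an eigenvalue outside the closed unit disk for some $\tau<1/m$. By~\eqref{eq:Delta}, $\Delta$ is a compact perturbation of $T(\tau)$ and depends norm continuously on $b$. Its spectrum outside the closed unit disk thus consists of isolated eigenvalues, and it remains nonempty under small changes of $b$. Hence $G_m$ is open. By Baire's Theorem it suffices to choose $f$ so that every $G_m$ is dense.

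\textit{Case}~1: $\norm{R_{\la_n}W}\to\infty$ for some $\la_n\in\C_+$ with $|\la_n|\to\infty$. By the Uniform Boundedness Principle we can choose $f$ and pass to a subsequence so that $\norm{u_{\la_n}}\to\infty$. Then $\re\la_n\to0$ and $|\im\la_n|\to\infty$. By~\eqref{eq:mono}, decreasing the real part of $\la$ within $\C_+$ reduces $\norm{u_\la}$ by at most the factor $1+M$. So for each large $\nu$ there are $\la,\mu\in\C_+$ with
\[
\re\la=\re\mu,\qquad\min\{|\la|,|\mu|,|\la-\mu|,\norm{u_\la},\norm{u_\mu}\}\ge\nu .
\]
Let $b\in\Dom(L)$ and $x_\la=R_{\la+1}\hat u_\la$. Then $\norm{x_\la}\le M$ and $(\la-L)x_\la=\hat u_\la-x_\la$. The second identity in~\eqref{eq:u}, used at $\la$ and at $\mu$, gives
\[
\ip{x_\la}{\hat u_\la}=1+O(1/\nu),\qquad\ip{x_\la}{\hat u_\mu}=O(1/\nu),\qquad\ip{b}{\hat u_\la}=O(1/\nu).
\]
The same holds with $\la$ and $\mu$ interchanged. Solving a $2\times2$ linear system, we find $b'=b+sx_\la+s'x_\mu$ with $s,s'=O(1/\nu)$ and $\ip{b'}{u_\la}=\ip{b'}{u_\mu}=-1$.

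For $B=V_1b'$ the vectors $\phi_\la=R_\la B$ and $\phi_\mu=R_\mu B$ satisfy $F\phi_\la=F\phi_\mu=-1$. They are therefore eigenvectors of $A=L-BF$ with eigenvalues $\la$ and $\mu$. Let $\tau=2\pi/|\la-\mu|$, so that $e^{\la\tau}=e^{\mu\tau}$. The function $x(t)=e^{\la t}\phi_\la-e^{\mu t}\phi_\mu$ satisfies $\dot x=Ax$ and $Fx(n\tau)=0$, and hence solves~\eqref{eq:sd}. Since $x(\tau)=e^{\la\tau}x(0)\ne0$, we have $b'\in G_m$ for large $\nu$. As $\Dom(L)$ is dense, so is $G_m$.

\textit{Case}~2: $\norm{R_\la W}$ is bounded on $\{\la\in\C_+:|\la|\ge r\}$ for some $r\ge1$. Now the Uniform Boundedness Principle provides $f$ and $\la_n\in\C_+$ with $|\la_n|<r$ and $|\la_n|\norm{u_{\la_n}}\to\infty$. We may assume $\la_n\to i\om\in i\R$. Strong stability excludes imaginary eigenvalues of $L^*$, so $\ran(i\om-L)$ is dense. By~\eqref{eq:u} it follows that $\hat u_{\la_n}\to0$ weakly.

Fix $b\in X$. Consider $B=V_1b'$ with $\norm{b'-b}\le1$, a period $\tau\le1/r$, and $\la\in\C_+$ with $|\la|<r$. The estimates below are uniform in these parameters. With $B_0=b'$ and $F_0=\ip{\cdot}{f}$, Lemma~\ref{lem:alias} gives $\norm{\bC E_\la\bB}=\norm{\bC_0E_\la W\bB_0}\lesssim\eps$. Furthermore,
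\[
T(s)R_\la=e^{\la s}R_\la-\int_0^se^{\la(s-t)}T(t)\,dt=e^{\la s}R_\la+O(\tau),\qquad0\le s\le2\tau .
\]
Hence, up to an operator of norm $O(\eps)$, $K_\la$ is the integral operator on $\U$ with kernel
\[
\ip{b'}{u_\la}(1-e^{\la t})e^{-\la s}=\kappa\,\bigl(t/\tau+O(\tau)\bigr),\qquad\kappa=-\la\tau\ip{b'}{u_\la}.
\]
With $g(t)=t/\tau$ we can thus write $K_\la=\kappa\ip{\cdot}{1}g+K'$, where $\norm{K'}\lesssim\eps+|\kappa|\tau$. Fix $\tau<1/m$ so small that $\norm{K'}\le1/10$ whenever $|\kappa|\le3$.

Take $\la=\la_n$. Any prescribed value of $\kappa$ is attained at
\[
b'(\kappa)=b-\Bigl(\ip{b}{\hat u_{\la}}+\frac{\kappa}{\la\tau\norm{u_{\la}}}\Bigr)\hat u_{\la},
\]
and $b'(\kappa)\to b$ uniformly in $|\kappa|\le3$ as $n\to\infty$. For large $n$ the function $1-\kappa\ip{(I-K')^{-1}g}{1}$ is analytic in $\kappa$ on this disk and differs from $1-\kappa/2$ by at most $1/3$. By Rouch\'e's Theorem it has a zero in $|\kappa-2|<1$. For this $\kappa$ the vector $v=(I-K')^{-1}g\ne0$ satisfies $K_\la v=v$. Then $x=Z_\la\bB v$ satisfies $(I-\bD)v=\bC x$, so $x\ne0$, and~\eqref{eq:Delta} gives $\Delta x=e^{\la\tau}x$. Thus $b'(\kappa)\in G_m$, and $G_m$ is dense.
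\end{proof}

For Theorem~\ref{thm:finite} let $Q_k=(i\om_k-L)R_{1+i\om_k}=I-R_{1+i\om_k}$. These commuting operators are bounded and sectorial, and $\ran(Q_k^s)=\ran((i\om_k-L)^s)$ for $s\ge0$, and likewise for the adjoints~\cite[Secs.~2.1, 3.1]{Haa06}. Put $m_k(\la)=\min\{1,|\la-i\om_k|\}$.

\begin{lemma}\label{lem:scale}
Let $a\ge1$ and $\Omega\subset\{0<\re\la\le1/2\}$, and let $P\in\Lin(X)$. If the estimate
\[
\norm{R_\la Q_k^sP}\lesssim m_k(\la)^{s-a},\qquad\la\in\Omega,
\]
holds for one $s\in\{0,a-1,a\}$, then it holds for every $s\in[0,a]$.
\end{lemma}

\begin{proof}
With $\la'=\la-i\om_k$ the resolvent identity gives
\[
R_\la Q_k=\frac{R_{1+i\om_k}-\la'R_\la}{1-\la'} .
\]
On $\Omega$ we have $|1-\la'|\ge1/2$, and $|\la'|/|1-\la'|$ is comparable to $m_k(\la)$. Hence for $0\le s\le a-1$ the estimate holds for $s$ if and only if it holds for $s+1$. By hypothesis it therefore holds at both ends of $[0,1]$ or of $[a-1,a]$, and by~\eqref{eq:moment} on that whole interval. Integer steps then reach every point of $[0,a]$.
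\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:finite}}]
Let $\Omega_k$ consist of those points of the strip $0<\re\la\le1/2$ for which $i\om_k$ is a nearest point among $i\om_0,\dots,i\om_N$. For $j\ne k$ the function $m_j$ is bounded away from zero on $\Omega_k$. Condition (b) is equivalent to
\begin{equation}\label{eq:bprime}
\norm{R_\la}\lesssim m_k(\la)^{-\alpha_k},\qquad\la\in\Omega_k,\quad0\le k\le N .
\end{equation}
Indeed, \eqref{eq:bprime} implies (b) on letting $\re\la\to0$. Conversely, for $\la=\xi+i\eta\in\Omega_k$ we use~\eqref{eq:mono} with $\xi'=0$ if $\xi\le|\eta-\om_k|$, and we use $\norm{R_\la}\le M/\xi$ and $\alpha_k\ge1$ otherwise.

Suppose~\eqref{eq:bprime} holds and $B,F$ are as in (a). Then each $W_k=Q_k^{\beta_k+\gamma_k}$ is a weight for $(B,F)$. By Lemma~\ref{lem:scale}, $\norm{R_\la W_k}\lesssim1$ on $\Omega_k$ for $k\ge1$, and $m_0(\la)\norm{R_\la W_0}\lesssim1$ on $\Omega_0$. The resolvent itself is bounded for $\re\la\ge1/2$ and for large $\la\in\C_+$. So the second alternative of Assumption~\ref{ass} holds, and Theorem~\ref{thm:suff} gives (a).

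Suppose (a) holds. Theorem~\ref{thm:nec} with $V_1=\prod_kQ_k^{\beta_k}$ and $V_2=\prod_kQ_k^{\gamma_k}$ shows that $m_0(\la)\norm{R_\la V_2V_1}$ is bounded on $\C_+$. By Lemma~\ref{lem:scale} with $k=0$ and $a=\alpha_0$, the norm $\norm{R_\la\prod_jQ_j^{\alpha_j}}$ is bounded on the strip. On $\Omega_k$ the lemma allows us to remove the factors with $j\ne k$ one at a time. Removing the last factor gives~\eqref{eq:bprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:pol}}]
A bounded semigroup with $i\R\subset\rho(L)$ is strongly stable~\cite{AB88}. Let $Q=(-L)^{-1}$ and $W=Q^{\beta+\gamma}$. The stated resolvent condition is equivalent to $\sup_{\la\in\C_+}\norm{R_\la W}<\infty$, by~\eqref{eq:BT} if $\beta+\gamma>0$ and by~\eqref{eq:mono} otherwise. If this supremum is finite, Theorem~\ref{thm:suff} applies to all $B,F$ satisfying~\eqref{eq:smooth}. If it is infinite, then, since $0\in\rho(L)$, Theorem~\ref{thm:nec} applies with $V_1=Q^\beta$ and $V_2=Q^\gamma$.
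\end{proof}

\section{Polynomial Decay Under Fast Sampling}\label{sec:pol}

We prove Theorem~\ref{thm:decay} by comparing~\eqref{eq:sd} with a continuous time loop whose feedback has been smoothed. Constants may now depend on $\tau$. For a semigroup generator $G$ we write $\Dom_s(G)=\Dom((w-G)^s)$, where $w$ exceeds the growth bound. This space does not depend on $w$, and it equals $\Dom((-G)^s)$ if the semigroup is bounded.

\begin{lemma}\label{lem:domains}
Let $G$ be a generator and let $P\in\Lin(X)$ satisfy $\ran(P)\subset\Dom_\beta(G)$. Then $\Dom_s(G+P)=\Dom_s(G)$ for $0\le s\le\beta+1$.
\end{lemma}

\begin{proof}
Let $w$ be large. For $0<s<1$ and $x\in\Dom(G)$, Balakrishnan's formula gives
\[
(w-G)^sx-(w-G-P)^sx=\frac{\sin\pi s}{\pi}\int_0^\infty t^sR(t+w,G+P)PR(t+w,G)x\,dt .
\]
The right side defines a bounded operator, and $\Dom(G)$ is a core for both powers. This settles $s<1$. For $1\le s\le\beta+1$ we have $x\in\Dom_s(G)$ if and only if $x\in\Dom(G)$ and $(w-G)x\in\Dom_{s-1}(G)$, and similarly for $G+P$. As $Px\in\Dom_{s-1}(G)$, the claim follows by induction on the integer part of $s$.
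\end{proof}

The next lemma is a standard weighted form of Wiener's Lemma.

\begin{lemma}\label{lem:wiener}
Let $k(w)=\sum_{n\ge1}k_nw^n$, where $k_n\in\Lin(X)$ and $\norm{k_n}=O(n^{-q})$ for some $q>1$. If $(I-k(w))^{-1}=\sum_{n\ge0}g_nw^n$ exists and is uniformly bounded for $|w|<1$, then $\norm{g_n}=O(n^{-q})$.
\end{lemma}

\begin{proof}
By continuity $I-k(w)$ is also invertible for $|w|=1$. The inverse of a pointwise invertible, absolutely convergent Fourier series with values in a Banach algebra again has an absolutely convergent Fourier series~\cite{BP42}. Hence $\sum_n\norm{g_n}<\infty$. Differentiating the inverse gives $ng_n=\sum_{i+j+l=n}g_i\,jk_j\,g_l$, where $j\ge1$. In each term one of the indices is at least $n/3$, so
\[
n\norm{g_n}\lesssim n^{1-q}+\Bigl(\sum_{j\le n}j\norm{k_j}\Bigr)\max_{n/3\le i<n}\norm{g_i}.
\]
The sum in parentheses is $o(n)$. Thus $n^q\norm{g_n}\le C+\frac12\max_{i<n}i^q\norm{g_i}$ for large $n$, and the claim follows by induction.
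\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:decay}}]
By~\eqref{eq:BT}, the first alternative of Assumption~\ref{ass} holds with $Q=(-L)^{-1}$. Let $\tau_0$ be as in Theorem~\ref{thm:spec} and fix $\tau<\tau_0$. From~\eqref{eq:SMW} we get
\[
\tau Q^\gamma R(e^{\la\tau},\Delta)Q^\beta=Z_\la W+Z_\la W\bB_0(I-K_\la)^{-1}\bC_0Z_\la W,
\]
and therefore, by~\eqref{eq:ZW},
\begin{equation}\label{eq:sandwich}
\sup_{|z|>1}\norm{Q^\gamma R(z,\Delta)Q^\beta}<\infty .
\end{equation}

Put $F_1=\nu FR(\nu,L)$ with $\nu>0$. Then $\ran(F_1^*)\subset\Dom_{\gamma+1}(L^*)$, and $\norm{(-L^*)^\gamma(F_1-F)^*}\to0$ as $\nu\to\infty$. Paunonen~\cite[Thm.~6]{Pau14} proved that for $\beta+\gamma\ge\alpha$, a finite rank perturbation $L+\tilde B\tilde C$ generates a polynomially stable semigroup with exponent $\alpha$ once $\norm{(-L)^\beta\tilde B}$ and $\norm{(-L^*)^\gamma\tilde C^*}$ are small enough. By rescaling, it is enough that their product is small. We can thus fix $\nu$ so that
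\[
L_1=L+B(F_1-F)=A+BF_1
\]
generates a polynomially stable semigroup $T_1(t)$ with exponent $\alpha$. With $\Lambda=(-L_1)^{-1}$ and $S=T_1(\tau)$ we have
\begin{equation}\label{eq:Sdecay}
\norm{S^n\Lambda^s}\lesssim(1+n)^{-s/\alpha}\qquad\text{for each }s\ge0 .
\end{equation}
Lemma~\ref{lem:domains} shows that $\Dom_s(L_1)=\Dom_s(L)$ for $s\le\beta+1$ and $\Dom_s(L_1^*)=\Dom_s(L^*)$ for $s\le\gamma+1$. The graph norms are equivalent by the Closed Graph Theorem. In particular, \eqref{eq:sandwich} holds with $\Lambda$ in place of $Q$, and there are bounded operators $B',F',F_1'$ with
\[
B=\Lambda^\beta B',\qquad F=F'\Lambda^\gamma,\qquad F_1=F_1'\Lambda^{\gamma+1}.
\]

On $[0,\tau]$ the equation~\eqref{eq:sd} can be written as $\dot x=L_1x+Bv$ with $v(t)=Fx_0-F_1x(t)$. With $y=\Lambda^\gamma x_0$, this function solves
\[
v(t)=F'y-F_1'T_1(t)\Lambda y-\int_0^tF_1'T_1(t-s)\Lambda^{\gamma+1}Bv(s)\,ds .
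\]
For any $y\in X$, the forcing term and the kernel of this Volterra equation are continuously differentiable. Hence $y\mapsto v$ is a bounded linear map from $X$ to $C^1([0,\tau];\C^p)$. Integration by parts gives
\[
\int_0^\tau T_1(\tau-s)Bv(s)\,ds=\Lambda^{\beta+1}\Bigl(B'v(\tau)-SB'v(0)-\int_0^\tau T_1(\tau-s)B'\dot v(s)\,ds\Bigr).
\]
Consequently there is $P\in\Lin(X)$ such that $\Delta=S+\Lambda^{\beta+1}P\Lambda^\gamma$. Iterating, we obtain
\begin{equation}\label{eq:duhamel}
\Delta^nx_0=S^nx_0+\sum_{j=0}^{n-1}S^{n-1-j}\Lambda^{\beta+1}Py_j,\qquad y_j=\Lambda^\gamma\Delta^jx_0 .
\end{equation}

Let $k_n=S^{n-1}\Lambda^{\beta+\gamma+1}P$. By~\eqref{eq:Sdecay} we have $\norm{k_n}=O(n^{-q})$ with $q=(\beta+\gamma+1)/\alpha>1$. For $|z|>1$ we have $k(1/z)=\Lambda^\gamma R(z,S)\Lambda^{\beta+1}P$, and hence
\[
(I-k(1/z))^{-1}=I+\Lambda^\gamma R(z,\Delta)\Lambda^{\beta+1}P .
\]
This is uniformly bounded by~\eqref{eq:sandwich}, so Lemma~\ref{lem:wiener} gives $\norm{g_n}=O(n^{-q})$. Applying $\Lambda^\gamma$ to~\eqref{eq:duhamel} and solving the convolution equation, we find
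\begin{equation}\label{eq:yn}
y_n=\sum_{j=0}^ng_{n-j}\Lambda^\gamma S^jx_0 .
\end{equation}

If $0\le d\le\min\{a,b\}$ and $a+b-d>1$, then
\begin{equation}\label{eq:conv}
\sum_{j=0}^n(1+n-j)^{-a}(1+j)^{-b}\lesssim(1+n)^{-d},
\end{equation}
because each term is $\lesssim(1+n)^{-d}(1+\min\{j,n-j\})^{-(a+b-d)}$. Let $x_0=\Lambda^\delta x$ with $\norm x\le1$ and $0\le\delta\le\beta+1$, and put $b=(\gamma+\delta)/\alpha\le q$. By~\eqref{eq:Sdecay}, \eqref{eq:yn} and~\eqref{eq:conv} with $a=q$ and $d=b$, we get $\norm{y_n}\lesssim(1+n)^{-b}$. Next use~\eqref{eq:duhamel} and~\eqref{eq:conv} with $a=(\beta+1)/\alpha$ and $d=\delta/\alpha$, for which $a+b-d=q$. This gives $\norm{\Delta^nx_0}\lesssim(1+n)^{-\delta/\alpha}$.

Since $\Dom_\delta(L_1)=\Dom_\delta(L)$ and $\Phi_\tau(t)$ is bounded on $[0,\tau]$, the first claim follows. The second follows from the first, because $\Dom_{\beta+1}(L)$ is dense in $\Dom_\delta(L)$.
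\end{proof}

\section{Sampling of Two Diagonal Systems}\label{sec:ex}

The plant produced by Theorem~\ref{thm:nec} may be unstable, and the theorem only provides a sequence of bad sampling periods. The first example shows that instability can occur for a stable plant, a dissipative feedback, and every small period.

\begin{example}\label{ex:unstable}
On $X=\ell^2$ let $A$ be diagonal with eigenvalues $\la_j=i\om_j-c_j/100$, where $\om_j=(7/5)^j$ and $c_j=\om_j^{-20}$ for $j\ge1$. Let $B=(\sqrt{c_j})_j$ and $F=-B^*$. Both $A$ and $L=A-BB^*$ generate contraction semigroups that are polynomially stable with exponent $\alpha=20$. For $A$ this is immediate from~\eqref{eq:BT}. If $(i\om-L)x=y$, then
\[
\frac1{100}\sum_jc_j|x_j|^2+|B^*x|^2=\re\ip yx\le\norm x\norm y .
\]
We have $|x_j|\le|y_j|+\sqrt{c_j}\,|B^*x|$ if $|\om-\om_j|\ge1$, and $1\le(1+|\om|)^{20}c_j$ otherwise. Hence $\norm x^2\lesssim\norm y^2+(1+|\om|)^{20}\norm x\norm y$. As $L$ has compact resolvent, this proves $i\R\subset\rho(L)$ and~\eqref{eq:BT}. By Lemma~\ref{lem:domains}, condition~\eqref{eq:smooth} holds for all $\beta=\gamma<\alpha/2$.

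We claim that~\eqref{eq:sd} has an exponentially growing solution for every small $\tau$. With $z_k=e^{\la_k\tau}$, a number $z$ with $|z|>1$ is an eigenvalue of $\Delta$ exactly when
\begin{equation}\label{eq:char}
1+\sum_{k\ge1}\frac{c_k(z_k-1)}{\la_k(z-z_k)}=0 .
\end{equation}
For small $\tau$ there is $j$ with $\theta=\om_j\tau\in[5\pi/4,7\pi/4]$. The number $h=(1-e^{-i\theta})/(i\theta)$ satisfies $|h|\le1/2$ and $\re h=\theta^{-1}\sin\theta\le-1/8$. Put $\zeta_0=-h-1/100$ and consider
\[
z=e^{i\theta}(1+\tau c_j\zeta),\qquad|\zeta-\zeta_0|\le1/20 .
\]
Then $\re\zeta\ge1/20$, so $|z|\ge1+\tau c_j/20$.

For $k<j$ the arguments of $z_k$ and $e^{i\theta}$ differ by at least $\pi/4$ modulo $2\pi$, so these terms of~\eqref{eq:char} sum to $O(\tau)$. The terms with $k>j$ sum to at most $(40/\theta)\sum_{l\ge1}(5/7)^{21l}<1/100$ in modulus. The term $k=j$ equals $h/(\zeta+1/100)+o(1)$, uniformly as $\tau\to0$. On the circle $|\zeta-\zeta_0|=1/20$ we have
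\[
\Bigl|1+\frac h{\zeta+1/100}\Bigr|=\frac{|\zeta-\zeta_0|}{|\zeta+1/100|}\ge\frac1{11}.
\]
By Rouch\'e's Theorem, \eqref{eq:char} has a root with $|z|>1$ for every sufficiently small $\tau$.
\end{example}

The second example shows that the range of $\delta$ in Theorem~\ref{thm:decay} cannot be enlarged, however smooth $F$ and the initial state are.

\begin{example}\label{ex:sat}
Let $\alpha>0$, $\beta\ge0$ and $X=\C\oplus\ell^2$. Let $A$ be diagonal with eigenvalue $-1$ on $\C$ and eigenvalues $\la_j=i2^j-2^{-j\alpha}$, $j\ge1$, on $\ell^2$. Let $B=(0,(b_j)_j)$ with $b_j=2^{-j\beta}/j$, and let $F$ be the projection onto $\C$. The vector $\phi=(1,(\phi_j)_j)$ with $\phi_j=-b_j/(\la_j+1)$ satisfies $L\phi=-\phi$, and $L=A$ on $\ell^2$. So $L$ is similar to $A$, and $T(t)$ is polynomially stable with exponent $\alpha$. Since $L^*F^*=-F^*$, condition~\eqref{eq:smooth} holds for the given $\beta$ and every $\gamma$.

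Fix $\tau>0$ and put $z_j=e^{\la_j\tau}$. The $j$th coordinate of $\Delta^n\phi$ is $(\phi_j-d_j)z_j^n+d_je^{-n\tau}$, where
\[
d_j=\frac{b_j(z_j-1)}{\la_j(e^{-\tau}-z_j)},\qquad\phi_j-d_j=\frac{b_j}{\la_j}\Bigl(\frac{e^{-\tau}-1}{z_j-e^{-\tau}}+\frac1{\la_j+1}\Bigr).
\]
The sequence $(d_j)$ is bounded, and $|\phi_j-d_j|\gtrsim2^{-j(\beta+1)}/j$ for large $j$. For $n=\lfloor2^{j\alpha}\rfloor$ we have $|z_j|^n\ge e^{-\tau}$, so along these $n$
\[
\norm{\Phi_\tau(n\tau)\phi}\gtrsim\frac{n^{-(\beta+1)/\alpha}}{\log n}.
\]
Thus the rate $t^{-\delta/\alpha}$ fails for every $\delta>\beta+1$, although $T(t)\phi=e^{-t}\phi$.
\end{example}

\section{Conclusions}\label{sec:concl}

We have characterized the closed loops whose stability survives fast sample-and-hold for all finite rank control and feedback operators of a given regularity. The characterizations cover generators with finitely many spectral points on the imaginary axis and bounded resolvent at infinity, as well as polynomially stable semigroups. In the second case we also found the exact range of decay rates that sampling preserves.

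Some questions are not settled here. If the resolvent is unbounded both at the origin and at infinity, a gap remains between Theorems~\ref{thm:suff} and~\ref{thm:nec}. Our proof of Theorem~\ref{thm:decay} does not give constants that are uniform in $\tau$. Unbounded control operators and nonperiodic sampling have not been treated.

\end{document}
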